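# FINITARY COCYCLE SUPERRIGIDITY FOR GROUPS WITH VANISHING FIRST $\ell^2$-BETTI NUMBER

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a non-amenable countable group with $\beta_1^{(2)}(\Gamma)=0$. We prove that every finitary cocycle for a Bernoulli action of $\Gamma$, with values in an arbitrary Polish group, is cohomologous to a group morphism. This establishes Popa's cocycle superrigidity conjecture for finitary cocycles, with no further assumption on $\Gamma$ and no bound on the coding windows. We also show that, for any non-amenable group, finitary superrigidity for all Polish targets is equivalent to finitary superrigidity for $\mathbb Z/2\mathbb Z$.

## 0. Introduction

Let $\Gamma$ be a countable group, $(X_0,\mu_0)$ a standard probability space and $(X,\mu)=(X_0,\mu_0)^\Gamma$, with the Bernoulli action $(\gamma x)_g=x_{\gamma^{-1}g}$. A *cocycle* with values in a Polish group $L$ is a measurable map $c:\Gamma\times X\to L$ such that $c(\gamma\delta,x)=c(\gamma,\delta x)c(\delta,x)$ a.e. We say that $c$ *untwists* if there are a morphism $\rho:\Gamma\to L$ and a measurable map $u:X\to L$ with
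$$c(\gamma,x)=u(\gamma x)\rho(\gamma)u(x)^{-1}\quad\text{a.e., for all }\gamma\in\Gamma .$$

For weakly rigid groups, the untwisting of circle valued cocycles was obtained in [PSa07] and extended in [P06]. Popa's superrigidity theorems ([P07], [P08]) allow any target in the class $\mathcal U_{\rm fin}$, which contains the countable groups and the compact metrizable groups. They apply when $\Gamma$ is weakly rigid, or is the product of an infinite group and a non-amenable group. The conclusion was later proved when $L(\Gamma)$ is $L^2$-rigid ([PS12]) and when $\Gamma$ is non-amenable and inner amenable ([T20]). It was shown to be invariant under measure equivalence in [BT18].

Peterson and Sinclair proved in [PS12] that superrigidity fails for the circle whenever $\beta_1^{(2)}(\Gamma)>0$. Popa's conjecture predicts the converse for non-amenable groups (see Problem IV in [I18]). The route through $L^2$-rigidity cannot reach all such groups, since Shlyakhtenko has constructed groups with $\beta_1^{(2)}(\Gamma)=0$ and $L(\Gamma)\simeq L(\mathbb F_2)$ ([Sh26]).

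There is a parallel topological theory. For a finitely generated one-ended group and a finite base, continuous cocycles with countable targets untwist ([CJ17], [Co20]; see [S95] for $\mathbb Z^d$). Each value of such a cocycle depends on a bounded set of coordinates. Changing one coordinate therefore affects only finitely many edges of the Cayley graph, and this is what makes the number of ends relevant.

In this paper we consider *finitary* cocycles, for which each value $c(\gamma,x)$ can be read from a finite set of coordinates that is allowed to depend on $x$ (see 1.1). For a finite base and a countable target, these are the cocycles that become continuous after removing a null set. A single coordinate can now affect infinitely many edges. We show that vanishing of $\beta_1^{(2)}(\Gamma)$ alone forces such cocycles to untwist.

**Theorem 1.** *Let $\Gamma$ be a non-amenable countable group with $\beta_1^{(2)}(\Gamma)=0$. Then every finitary cocycle for a Bernoulli action of $\Gamma$, with values in any Polish group, untwists.*

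The group need not be finitely generated or sofic, and no moment condition is imposed on the windows. The theorem applies for instance to fundamental groups of closed hyperbolic 3-manifolds, to the groups $\mathbb F_n\rtimes\mathbb Z$ with $2\le n<\infty$, to $\mathbb Z\wr\mathbb F_2$, and to the groups of [Sh26].

The target need not carry a bi-invariant metric. Thus $GL_n(\mathbb R)$ is allowed, a target not covered by Popa's theorem even when $\Gamma$ has property (T) (cf. [F07]).

We do not prove the conjecture for arbitrary measurable cocycles. The finitary hypothesis is used in an essential way, and for general Polish targets it cannot be dropped (see 5.3).

**Corollary 2.** *Let $\Gamma$ be as in Theorem 1, with no non-trivial finite normal subgroup. Suppose a non-trivial Bernoulli action of $\Gamma$ is orbit equivalent to a free measure preserving action of a countable group $\Lambda$, and the associated cocycle $\Gamma\times X\to\Lambda$ is finitary. Then $\Gamma\simeq\Lambda$ and the two actions are conjugate.*

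For finitary cocycles, the dependence on the target disappears for every non-amenable group.

**Theorem 3.** *For a non-amenable countable group $\Gamma$, the following are equivalent:*

*(i) Every finitary cocycle for a Bernoulli action of $\Gamma$, with values in any Polish group, untwists.*

*(ii) Every finitary $\mathbb Z/2\mathbb Z$-valued cocycle for $\Gamma\curvearrowright[0,1]^\Gamma$ untwists.*

In particular, (i) also holds whenever the Bernoulli actions of $\Gamma$ are cocycle superrigid, in the usual sense, for the target $\mathbb Z/2\mathbb Z$.

Our last statement concerns the quotients of Bernoulli actions considered in [P06]. For $\Gamma=\mathbb F_2$ and $K=\mathbb Z/2\mathbb Z$, the process below is itself Bernoulli ([OW87]).

**Corollary 4.** *Let $\Gamma$ be as in Theorem 1, let $K$ be a non-trivial finite group, and let $(k_g)_{g\in\Gamma}$ be independent and uniform in $K$. Then there is no isomorphism from a Bernoulli action of $\Gamma$ onto the process $(k_g^{-1}k_h)_{g,h\in\Gamma}$ whose coordinates are finitary.*

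The proof of Theorem 1 has two parts. Resampling finitely many coordinates of $x$ partitions $\Gamma$ into the sets on which the cocycle is unchanged. We first encode the translates of this partition as a 1-cocycle with values in the operators affiliated with a crossed product. Vanishing of $\beta_1^{(2)}(\Gamma)$, together with an isoperimetric argument, then shows that the partition has one main class. This yields a holonomy between points that differ in finitely many coordinates, as in [S95] and [CJ17]. In the second part, percolation and mass transport show that the holonomy converges as more and more coordinates are resampled.

Section 1 contains the definitions and a lemma on invariant subgraphs. In Section 2 we prove the vanishing theorem for 1-cohomology on which the paper rests. In Section 3 we show that the existence of main classes implies untwisting, and deduce Theorem 1. Theorem 3 is proved in Section 4, and the corollaries in Section 5.

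## 1. Finitary maps and invariant subgraphs

Throughout, $\Gamma$ is a non-amenable countable group with identity $e$. We fix finite sets $E_1\subset E_2\subset\cdots$ with union $\Gamma$. Identities between measurable maps are understood almost everywhere.

**1.1. Definition.** A measurable map $f$ from $X$ to a standard Borel space is *finitary* if there are measurable sets $X_n\subset X$ and measurable maps $f_n$, both depending only on the coordinates in $E_n$, such that $\bigcup_nX_n$ is conull and $f=f_n$ a.e. on $X_n$. A cocycle $c$ is *finitary* if each $c(\gamma,\cdot)$ is finitary.

This notion does not depend on the choice of $(E_n)$. It is preserved by shifts, by Borel functions of finitely many maps, and by patching countably many maps along a finitary partition.

We put $W_f(x)=E_n$, where $n$ is least with $x\in X_n$, and call this set the *window* of $f$ at $x$. If $x,x'$ are random points, each with law $\mu$, then almost surely
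$$x|_{W_f(x)}=x'|_{W_f(x)}\ \Longrightarrow\ f(x)=f(x').\tag{1.1}$$

Given a cocycle $c$, we write $c_x(g,h)=c(g^{-1}h,h^{-1}x)$. Then
$$c_x(g,h)c_x(h,k)=c_x(g,k),\qquad c_{\gamma x}(\gamma g,\gamma h)=c_x(g,h).$$
If $c$ is finitary, then (1.1) holds for $x\mapsto c_x(g,h)$ with the window
$$W(g,h;x)=h\,W_{c(g^{-1}h,\cdot)}(h^{-1}x).$$
These finite sets satisfy $W(\gamma g,\gamma h;\gamma x)=\gamma W(g,h;x)$.

**1.2. Cores.** By Kesten's theorem ([K59]), after taking a convolution power, there is a finitely supported symmetric probability measure $m$ on $\Gamma$ with
$$\|\lambda(m)\|\le 1/8,$$
where $\lambda$ is the regular representation. We fix $m$ and denote its support by $S$.

Let $\Gamma\curvearrowright(\Omega,\mathbb P)$ be a probability measure preserving (p.m.p.) action on a standard space. We call a measurable set $C\subset\Omega$ a *core* if
$$\sum_s m(s)1_C(s^{-1}\omega)\ge 1/4\quad\text{for all }\omega\in C.$$
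A core defines a random graph $\mathcal C(\omega)$. Its vertex set is $\{g\mid g^{-1}\omega\in C\}$, and its edges are the pairs of vertices $\{g,gs\}$ with $s\in S$. We have $\mathcal C(\gamma\omega)=\gamma\mathcal C(\omega)$.

The next lemma is a variant of the pruning argument of Benjamini, Lyons and Schramm ([BLS99]).

**1.3. Lemma.** *$1^\circ$. Every measurable $\Omega_0\subset\Omega$ with $\mathbb P(\Omega_0)\ge1-\varepsilon$ contains a core $C$ with $\mathbb P(C)\ge1-3\varepsilon$.*

*$2^\circ$. If $C$ is a core and $A\subset\mathcal C(\omega)$ is finite, then*
$$\sum_{g\in A}\sum_s m(s)1_{\mathcal C(\omega)\setminus A}(gs)\ge |A|/8 .$$
*In particular, all components of $\mathcal C(\omega)$ are infinite.*

*Proof.* $1^\circ$. Put $C_0=\Omega_0$ and
$$C_{n+1}=\Big\{\omega\in C_n\ \Big|\ \sum_sm(s)1_{C_n}(s^{-1}\omega)\ge1/4\Big\}.$$
Since $S$ is finite, $C=\bigcap_nC_n$ is a core.

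For $\omega\in D=\Omega\setminus C$, let $r(\omega)$ be the least $n$ with $\omega\notin C_n$. Consider the set
$$Q=\{(\omega,s)\mid \omega\in D,\ s^{-1}\omega\in D,\ r(s^{-1}\omega)<r(\omega)\}.$$
Over each $\omega\in D\cap\Omega_0$, the fibre of $Q$ has $m$-measure at least $3/4$. The involution $(\omega,s)\mapsto(s^{-1}\omega,s^{-1})$ preserves $\mathbb P\times m$, and it maps $Q$ to a subset of $D\times\Gamma$ disjoint from $Q$. Hence
$$\tfrac34(\mathbb P(D)-\varepsilon)\le(\mathbb P\times m)(Q)\le\tfrac12\mathbb P(D),$$
which gives $\mathbb P(D)\le3\varepsilon$.

$2^\circ$. Since $C$ is a core, $\sum_{g\in A}\sum_sm(s)1_{\mathcal C(\omega)}(gs)\ge|A|/4$. The norm bound on $\lambda(m)$ gives $\sum_{g\in A}\sum_sm(s)1_A(gs)\le|A|/8$. Subtracting proves the inequality. Q.E.D.

## 2. Cohomology with finitely supported coefficients

Let $\Gamma\curvearrowright(\Omega,\mathbb P)$ be any p.m.p. action on a standard space. We denote by $\mathcal L(\Omega)$ the space of measurable functions $\xi:\Omega\times\Gamma\to\mathbb C$ such that $\xi(\omega,\cdot)$ has finite support for a.e. $\omega$, modulo null sets. The group acts on it by
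$$(\gamma\xi)(\omega,v)=\xi(\gamma^{-1}\omega,\gamma^{-1}v).$$

**2.1. Affiliated operators.** Let $M=L^\infty(\Omega)\rtimes\Gamma$, with trace $\tau$ and canonical unitaries $u_v$. Let $\mathcal U(M)$ be the $*$-algebra of closed densely defined operators affiliated with $M$. For each $\zeta\in\mathcal U(M)$ there are projections $q\in M$, of trace arbitrarily close to $1$, with $\zeta q\in M$.

For $\xi\in\mathcal L(\Omega)$, let $\Omega_n$ be the set where $\xi(\omega,\cdot)$ is supported in $E_n$ and bounded by $n$. These sets increase to a conull set. Thus there is a unique $\hat\xi\in\mathcal U(M)$ such that
$$1_{\Omega_n}\hat\xi=\sum_{v\in E_n}1_{\Omega_n}\xi(\cdot,v)\,u_v\quad\text{for all }n.$$
This identifies $\mathcal L(\Omega)$ with a left $L^\infty(\Omega)$-submodule of $\mathcal U(M)$. The action of $\gamma$ becomes left multiplication by $u_\gamma$. By patching, an element $\zeta\in\mathcal U(M)$ belongs to $\mathcal L(\Omega)$ as soon as $1_C\zeta\in\mathcal L(\Omega)$ for sets $C$ of measure arbitrarily close to $1$.

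We use the hypothesis on $\beta_1^{(2)}$ only through the following result (Corollary 2.4 in [PT11]; see also [BV97]): *a non-amenable countable group satisfies $\beta_1^{(2)}(\Gamma)=0$ if and only if $\mathrm H^1(\Gamma,\ell^2\Gamma)=0$.*

**2.2. Theorem.** *If $\beta_1^{(2)}(\Gamma)=0$, then $\mathrm H^1(\Gamma,\mathcal L(\Omega))=0$.*

*Proof.* Let $D_\gamma\in\mathcal L(\Omega)$ satisfy $D_{\gamma\delta}=D_\gamma+u_\gamma D_\delta$. Put $u(m)=\sum_sm(s)u_s$, so that $\|u(m)\|\le1/8$, and define
$$\xi=(u(m)-1)^{-1}\sum_sm(s)D_s\ \in\ \mathcal U(M).$$

*Step 1. We have $D_\gamma=(u_\gamma-1)\xi$ for all $\gamma$.*

The cocycle $D'_\gamma=D_\gamma-(u_\gamma-1)\xi$ satisfies $\sum_sm(s)D'_s=0$. Intersecting countably many projections, we find $q\in M$, of trace arbitrarily close to $1$, such that $D'_\gamma q\in M$ for all $\gamma$. Then $\gamma\mapsto D'_\gamma q$ is a cocycle for the left action of $\Gamma$ on $L^2(M)$, which is a direct sum of copies of $\ell^2\Gamma$.

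In each copy, the corresponding component of this cocycle has the form $(\lambda_\gamma-1)\eta$. Averaging against $m$ gives $(\lambda(m)-1)\eta=0$, so $\eta=0$. Thus $D'_\gamma q=0$. Letting $\tau(q)\to1$ gives $D'_\gamma=0$.

It remains to prove that $\xi\in\mathcal L(\Omega)$. Fix $\varepsilon>0$. By 1.3 there are a finite set $K\subset\Gamma$ and a core $C$, with $\mathbb P(C)\ge1-3\varepsilon$, such that the functions $D_s(\omega,\cdot)$, for $s\in S$ and $\omega\in C$, are uniformly bounded and supported in $K$. Put $p=1_C$ and $p_s=u_spu_s^*=1_{sC}$.

*Step 2. We have $p\xi\in M$.*

Consider the self-adjoint element
$$R=\sum_sm(s)\,pp_s-p\,u(m)\,p\ \in\ pMp.$$
Since $C$ is a core, $R\ge p/4-p/8=p/8$. So $R$ is invertible in $pMp$. Using $pu_sp=pp_su_s$, we get
$$R\,p\xi=\sum_sm(s)\,pp_s(1-u_s)\xi=-\sum_sm(s)\,pp_sD_s\ \in\ M .$$
This proves Step 2.

*Step 3. We have $p\xi\in\mathcal L(\Omega)$.*

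Write the Fourier expansion $p\xi=\sum_v\eta_vu_v$, where each $\eta_v$ is supported in $C$. Comparing coefficients in the identity $pu_s(p\xi)-p_s(p\xi)=pp_sD_s$ gives
$$\eta_{s^{-1}v}(s^{-1}\omega)-\eta_v(\omega)=D_s(\omega,v),\qquad\omega\in C\cap sC.\tag{2.1}$$

Define $\theta_\omega(g)=\eta_{g^{-1}}(g^{-1}\omega)$. This function is supported in $\mathcal C(\omega)$. It is a.s. in $\ell^2\Gamma$, because
$$\mathbb E\sum_g|\theta_\omega(g)|^2=\|p\xi\|_2^2<\infty .$$
Let $\{g,gs\}$ be an edge of $\mathcal C(\omega)$. Applying (2.1) at the point $g^{-1}\omega$, with $v=g^{-1}$, we obtain
$$\theta_\omega(gs)=\theta_\omega(g)\quad\text{whenever }g\notin K^{-1}.$$

For $t>0$, the set $A_t=\{g\notin K^{-1}\mid|\theta_\omega(g)|>t\}$ is finite. Every neighbour of $A_t$ in $\mathcal C(\omega)$ lies in $A_t\cup K^{-1}$. Hence, by 1.3.$2^\circ$,
$$|A_t|/8\le\sum_{g\in\Gamma}\sum_sm(s)1_{K^{-1}}(gs)=|K|.$$
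Letting $t\to0$, we see that the support of $\theta_\omega$ has at most $9|K|$ elements. By invariance of $\mathbb P$,
$$\sum_v\mathbb P(\eta_v\ne0)=\mathbb E\,|\operatorname{supp}\theta_\omega|\le9|K|.$$
So almost surely only finitely many $\eta_v(\omega)$ are non-zero, which proves Step 3.

Since $\varepsilon$ was arbitrary, $\xi\in\mathcal L(\Omega)$. Q.E.D.

We will apply this to random partitions.

**2.3. Definition.** Let $\omega\mapsto\mathcal P(\omega)$ be a measurable map from $\Omega$ to the partitions of $\Gamma$, and put $\mathcal P_v(\omega)=v\mathcal P(v^{-1}\omega)$.

We call $\mathcal P$ *locally finite* if, almost surely, any two elements of $\Gamma$ are separated by $\mathcal P_v(\omega)$ for only finitely many $v$.

A *main class* for $\mathcal P$ is a measurable map $\omega\mapsto B(\omega)$, where $B(\omega)$ is a class of $\mathcal P(\omega)$ or is empty, such that the sets $B_v(\omega)=vB(v^{-1}\omega)$ satisfy, almost surely,
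$$e\in B_v(\omega)\quad\text{for all but finitely many }v.$$

Since $B_{\gamma v}(\gamma\omega)=\gamma B_v(\omega)$, the last condition then holds for every $g\in\Gamma$ in place of $e$. Moreover,
$$\mathbb P(g\in B)=\mathbb P(e\in B_{g^{-1}})\longrightarrow1\quad\text{as }g\to\infty.\tag{2.2}$$
In particular, $B$ is a.s. non-empty.

To label the classes, enumerate $\Gamma=\{\gamma_1,\gamma_2,\dots\}$. Let $\ell(\omega,g)$ be the least $k$ such that $\gamma_k$ and $g$ lie in the same class of $\mathcal P(\omega)$. Put $\ell_v(\omega,g)=\ell(v^{-1}\omega,v^{-1}g)$. The level sets of $\ell_v(\omega,\cdot)$ are the classes of $\mathcal P_v(\omega)$, and
$$\ell_{\gamma v}(\gamma\omega,\gamma g)=\ell_v(\omega,g).\tag{2.3}$$

**2.4. Corollary.** *If $\beta_1^{(2)}(\Gamma)=0$, then every locally finite random partition has a main class.*

*Proof.* Put $\Phi(\omega,v)=\ell_v(\omega,e)$. By (2.3), $(\gamma\Phi)(\omega,v)=\ell_v(\omega,\gamma)$. Local finiteness therefore says that the cocycle $D_\gamma=\gamma\Phi-\Phi$ takes values in $\mathcal L(\Omega)$.

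By 2.2, there is $\xi\in\mathcal L(\Omega)$ such that $a=\Phi-\xi$ is $\Gamma$-invariant. Set
$$B(\omega)=\{g\mid\ell(\omega,g)=a(\omega,e)\}.$$
Then $B_v(\omega)=\{g\mid\ell_v(\omega,g)=a(\omega,v)\}$, and this set contains $e$ whenever $\xi(\omega,v)=0$. Q.E.D.

For a related consequence of $\beta_1^{(2)}=0$, the free indecomposability of orbit equivalence relations, see [AG12].

## 3. Untwisting finitary cocycles

In this section $c:\Gamma\times X\to L$ is a finitary cocycle with values in a Polish group, whose identity is denoted by $1$. We make no assumption on $\beta_1^{(2)}(\Gamma)$ until the end of the section.

**3.1. The resampling partitions.** Let $\Omega=X\times X$, with the product measure and the diagonal action. For $(x,y)\in\Omega$ and a finite set $F\subset\Gamma$, let $x^F$ be the point equal to $y$ on $F$ and to $x$ elsewhere. It has law $\mu$. Put
$$f_g(x)=c_x(e,g),\qquad\Delta_F(g)=f_g(x)f_g(x^F)^{-1}.$$
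Let $\mathcal P^F(x,y)$ be the partition of $\Gamma$ into the level sets of $\Delta_F$. By the cocycle identity, $g$ and $h$ lie in the same class if and only if
$$c_x(g,h)=c_{x^F}(g,h).$$
It follows that $(\mathcal P^F)_v=\mathcal P^{vF}$. By (1.1),
$$g,h\text{ are separated by }\mathcal P^{F}\ \Longrightarrow\ F\cap W(g,h;x)\neq\emptyset.\tag{3.1}$$
Only finitely many translates $vF$ meet a given finite set. Hence $\mathcal P^F$ is locally finite.

**3.2. Theorem.** *If $\mathcal P^F$ has a main class for every finite $F\subset\Gamma$, then $c$ untwists.*

We assume the hypothesis of 3.2 until its proof is complete. Let $B^F$ be a main class of $\mathcal P^F$, and let $h_F(x,y)\in L$ be the value of $\Delta_F$ on $B^F$. By (2.2),
$$\mathbb P\big(\Delta_F(g)\ne h_F\big)\longrightarrow0\quad\text{as }g\to\infty.\tag{3.2}$$
In particular, $h_F$ depends only on $x$ and $y|_F$.

We record three identities, in which $x,y,z$ are independent with law $\mu$, the point $x^F$ is always formed using $y$, and $F\cap F'=\emptyset$:
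$$h_{F\cup F'}(x,y)=h_F(x,y)\,h_{F'}(x^F,y),\tag{3.3}$$
$$h_F(x,z)=h_F(x,y)\,h_F(x^F,z),\tag{3.4}$$
$$c(\gamma,x)\,h_F(x,y)=h_{\gamma F}(\gamma x,\gamma y)\,c(\gamma,x^F).\tag{3.5}$$
The first two hold with $\Delta(g)$ in place of $h$, by cancellation. They pass to the limit by (3.2), since $(x^F,y|_{F'})$ and $(x^F,z)$ have the product laws. The third follows in the same way from $f_{\gamma g}(\gamma x)=c(\gamma,x)f_g(x)$.

**3.3. Lemma.** *Let $\varepsilon>0$. There is $t\in(0,1)$ with the following property. If $T\subset\Gamma$ contains each element independently with probability $t$, independently of $(x,y)$, then*
$$\mathbb P\big(h_F=1\text{ for every finite }F\subset T\big)\ge1-3\varepsilon.$$

*Proof.* Let $\Gamma$ act diagonally on the space of triples $\omega=(x,y,T)$. The set $\bigcup_{s\in S}W(e,s;x)$ is a.s. finite. So for small $t$ it is disjoint from $T$ with probability at least $1-\varepsilon$. By 1.3, this event contains a core $C$ with $\mathbb P(C)\ge1-3\varepsilon$.

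Every edge $\{g,gs\}$ of $\mathcal C(\omega)$ satisfies $W(g,gs;x)\cap T=\emptyset$. Thus, by (3.1), for every finite $F\subset T$, each component of $\mathcal C(\omega)$ lies in a single class of $\mathcal P^F$.

Fix a finite set $F$. For $g\in\mathcal C(\omega)$ define
$$N(g)=\{v\in\Gamma\mid vF\subset T,\ g\notin B^F_v\}.$$
This set is a.s. finite, because $B^F$ is a main class. It is constant on each component of $\mathcal C(\omega)$, because $B^F_v$ is a class of $\mathcal P^{vF}$.

Let each $g\in\mathcal C(\omega)$ with $N(g)\neq\emptyset$ send mass $1/|N(g)|$ to every $v\in N(g)$. This rule is equivariant. Hence the expected mass received by any given element equals the expected mass sent by $e$, which is at most $1$. On the other hand, if $v\in N(g)$, then $v$ receives the same positive mass from every vertex of the component of $g$, and this component is infinite by 1.3.$2^\circ$. It follows that almost surely $N(g)=\emptyset$ for all $g\in\mathcal C(\omega)$.

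Take $g=v=e$. Almost surely on the event $\{\omega\in C,\ F\subset T\}$, we have $e\in B^F$, and so $h_F=\Delta_F(e)=1$. Since there are only countably many finite sets $F$, the lemma follows. Q.E.D.

To pass from sparse sets $F$ to arbitrary ones, we use the spectral sample of noise sensitivity theory (cf. [BKS99]).

**3.4. Lemma.** *There is an a.s. finite random set $\Sigma\subset\Gamma$ such that*
$$\mathbb P(h_F=1)=\mathbb P(\Sigma\cap F=\emptyset)\quad\text{for all finite }F\subset\Gamma.$$

*Proof.* Fix $n$. Call a function of $F\subset E_n$ *admissible* if it equals $\mathbb P(\Sigma_n\cap F=\emptyset)$ for some random subset $\Sigma_n$ of $E_n$. The admissible functions form a closed set, and each of them determines the law of $\Sigma_n$ by inclusion and exclusion.

Let $f:X\to I$ be measurable, with $I$ finite. Consider the unit vector $\delta_f\in L^2(X;\ell^2I)$ given by $x\mapsto\delta_{f(x)}$. Let $P_v$ be the orthogonal projection that integrates out the coordinate $v$. These projections commute, and
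$$\mathbb P\big(f(x)=f(x^F)\big)=\Big\|\prod_{v\in F}P_v\,\delta_f\Big\|^2 .$$
This function of $F$ is admissible, with
$$\mathbb P(\Sigma_n=A)=\Big\|\prod_{v\in A}(1-P_v)\prod_{v\in E_n\setminus A}P_v\,\delta_f\Big\|^2 .$$
Using an increasing sequence of finite Borel partitions of $L$ that separates points, we see that $F\mapsto\mathbb P(f(x)=f(x^F))$ is also admissible for every measurable $f:X\to L$. By (3.2),
$$\mathbb P(h_F=1)=\lim_{g\to\infty}\mathbb P\big(f_g(x)=f_g(x^F)\big),$$
so this function is admissible too. The resulting laws are consistent as $n$ varies. They therefore define a random set $\Sigma\subset\Gamma$ satisfying the stated formula.

Given $\varepsilon>0$, take $t$ and $T$ as in 3.3. Averaging the formula over $F=T\cap E_n$ gives
$$\mathbb E\,(1-t)^{|\Sigma\cap E_n|}=\mathbb P(h_{T\cap E_n}=1)\ge1-3\varepsilon .$$
Letting $n\to\infty$, we get $\mathbb P(|\Sigma|<\infty)\ge1-3\varepsilon$. Since $\varepsilon$ is arbitrary, $\Sigma$ is a.s. finite. Q.E.D.

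*Proof of Theorem 3.2.* If $F\supset E_n$ is finite, then (3.3) and 3.4 give
$$\mathbb P(h_F\ne h_{E_n})=\mathbb P(h_{F\setminus E_n}\ne1)\le\mathbb P(\Sigma\not\subset E_n),$$
and the right side tends to $0$ as $n\to\infty$. The metric $\mathbb P(h\ne h')$ on measurable $L$-valued maps is complete. So there is a measurable map $h:X\times X\to L$ such that
$$\mathbb P(h_F\ne h)\to0\quad\text{as }F\uparrow\Gamma.$$

The point $x^F$ has law $\mu$ and agrees with $y$ on $F$. By (1.1), $c(\gamma,x^F)=c(\gamma,y)$ with probability tending to $1$. Thus (3.5) gives
$$c(\gamma,x)h(x,y)=h(\gamma x,\gamma y)c(\gamma,y).\tag{3.6}$$

Next, the pair $(x^F,z)$ has law $\mu\times\mu$ for every $F$. So (3.4) shows that
$$h(x,y)^{-1}h(x,z)=h(x^F,z)$$
with probability tending to $1$. We also have $h(x^F,z)\to h(y,z)$ in probability. To see this, embed $L$ topologically in $[0,1]^{\mathbb N}$ and approximate each coordinate of $h$ in $L^1$ by functions of finitely many coordinates. We conclude that $h(x,z)=h(x,y)h(y,z)$ a.e.

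By Fubini's theorem, there is a point $z$ such that $u(x)=h(x,z)$ satisfies $h(x,y)=u(x)u(y)^{-1}$ a.e. Substituting in (3.6), we obtain
$$u(\gamma x)^{-1}c(\gamma,x)u(x)=u(\gamma y)^{-1}c(\gamma,y)u(y)$$
for a.e. $(x,y)$. Both sides are therefore a.e. equal to a constant $\rho(\gamma)$. By the cocycle identity, $\rho$ is a morphism. Q.E.D.

*Proof of Theorem 1.* The partitions $\mathcal P^F$ are locally finite by 3.1, so they have main classes by 2.4. Theorem 3.2 then shows that $c$ untwists. Q.E.D.

## 4. Independence of the target

*Proof of Theorem 3.* The implication (i) $\Rightarrow$ (ii) is trivial. Assume (ii), and let $c$ be a finitary cocycle for a Bernoulli action, with values in a Polish group. By 3.2, it suffices to find a main class for $\mathcal P=\mathcal P^F$, for each finite $F$. We keep the notation $\Omega=X\times X$ and use the labels $\ell_v$ of 2.3.

Let $Z=(\mathbb Z/2\mathbb Z)^{\Gamma\times\mathbb N}$, with Haar measure and the action $(\gamma z)(v,k)=z(\gamma^{-1}v,k)$. Then $\Omega\times Z$ is a Bernoulli action with a non-atomic base, which we may identify with $[0,1]$. Define
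$$b(\gamma;\omega,z)=\sum_{v\in\Gamma}\Big(z\big(v,\ell_v(\omega,\gamma^{-1})\big)+z\big(v,\ell_v(\omega,e)\big)\Big)\ \in\ \mathbb Z/2\mathbb Z .$$
By local finiteness, only finitely many terms are non-zero. By (2.3), $b$ is a cocycle.

This cocycle is finitary. Indeed, by (3.1) only those $v$ with $vF\cap W(\gamma^{-1},e;x)\neq\emptyset$ contribute, and this finite set is a finitary function of $x$. Each label $\ell_v(\omega,g)$ is determined by finitely many comparisons between values of $c_x$ and $c_{x^{vF}}$, all of which are finitary.

By (ii), there are a measurable map $u$ and a morphism $\rho$, both with values in $\mathbb Z/2\mathbb Z$, such that
$$b(\gamma;\omega,z)=u(\gamma\omega,\gamma z)+\rho(\gamma)+u(\omega,z).$$
Since $b$ is additive in $z$, the function
$$Q(\omega,z,z')=u(\omega,z+z')+u(\omega,z)+u(\omega,z')$$
satisfies $Q\circ\gamma=Q+\rho(\gamma)$. The action on $\Omega\times Z\times Z$ is mixing, so $Q$ is constant and $\rho=0$.

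After adding a constant to $u$, we may assume that $Q=0$. Then for a.e. $\omega$, the function $(-1)^{u(\omega,\cdot)}$ agrees a.e. with a continuous character of $Z$. In other words,
$$u(\omega,z)=\sum_{v,k}\xi(\omega;v,k)\,z(v,k),$$
where $\xi(\omega;\cdot,\cdot)$ is finitely supported. It is measurable in $\omega$, as one sees by taking Fourier coefficients in $z$.

Comparing the coefficients of $z(v,k)$ gives, modulo $2$,
$$1_{\{\ell_v(\omega,\gamma^{-1})=k\}}+1_{\{\ell_v(\omega,e)=k\}}=\xi(\gamma\omega;\gamma v,k)+\xi(\omega;v,k).$$
By (2.3), this says that
$$a(\omega;v,k)=1_{\{\ell_v(\omega,e)=k\}}+\xi(\omega;v,k)$$
satisfies $a(\gamma\omega;\gamma v,k)=a(\omega;v,k)$. Put
$$B(\omega)=\{g\mid 1_{\{\ell(\omega,g)=k\}}=a(\omega;e,k)\text{ for all }k\}.$$
This set is a class of $\mathcal P(\omega)$ or is empty. By invariance of $a$, the set $B_v(\omega)$ contains $e$ whenever $\xi(\omega;v,\cdot)=0$, hence for all but finitely many $v$. So $B$ is a main class. Q.E.D.

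## 5. Applications and remarks

Both corollaries follow from untwisting by arguments due to Popa: the first as in [P07], the second as in [P06]. We include them for completeness.

**5.1. Proof of Corollary 2.** Let $\theta:(X,\mu)\to(Y,\nu)$ be the orbit equivalence, so that $\theta(\gamma x)=c(\gamma,x)\theta(x)$. By Theorem 1, $c(\gamma,x)=u(\gamma x)\rho(\gamma)u(x)^{-1}$. The map $\theta'(x)=u(x)^{-1}\theta(x)$ then satisfies
$$\theta'(\gamma x)=\rho(\gamma)\theta'(x).$$

The map $\theta'\circ\theta^{-1}$ is given piecewise by elements of $\Lambda$. Hence $\theta'_*\mu$ has density $y\mapsto|\theta'^{-1}(y)|$ with respect to $\nu$, and almost all fibres of $\theta'$ are finite. The group $\ker\rho$ acts freely on these fibres. It is therefore finite, hence trivial.

If $\theta'(x)=\theta'(x')$, then $x'=\gamma x$ for some $\gamma$, and $\rho(\gamma)$ is trivial by freeness. So $\theta'$ is injective. By the density formula, it is a measure preserving isomorphism. It follows that $\theta'$ maps almost every $\Gamma$-orbit onto a $\Lambda$-orbit, so $\rho$ is onto. Q.E.D.

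**5.2. Proof of Corollary 4.** The formula $c(\gamma,k)=k_{\gamma^{-1}}^{-1}k_e$ defines a $K$-valued cocycle over the process $(k_g^{-1}k_h)$. If an isomorphism as in the statement existed, it would carry $c$ to a finitary cocycle for a Bernoulli action. By Theorem 1, we would have
$$k_{\gamma^{-1}}^{-1}k_e=u(\gamma k)\rho(\gamma)u(k)^{-1},$$
where $u:K^\Gamma\to K$ is invariant under the diagonal left action of $K$.

The map $G(k)=k_eu(k)$ then satisfies $G(\gamma k)\rho(\gamma)=G(k)$. So $G(k)G(k')^{-1}$ is invariant under the ergodic action of $\Gamma$ on $K^\Gamma\times K^\Gamma$, and hence $G$ is a.e. constant. This contradicts the identity $G(ak)=aG(k)$ for $a\in K$. Q.E.D.

**5.3. Remarks.** $1^\circ$. For general Polish targets, "finitary" cannot be replaced in Theorem 1 by "measurable", or even by "continuous". Suppose $\Gamma$ has an element $a$ of infinite order, and take $X=(\mathbb Z/2\mathbb Z)^\Gamma$ with Haar measure. Let $A\subset X$ be the compact group of functions that are constant on each coset $g\langle a\rangle$.

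Choose a set of coset representatives. Let $I(x)\in X$ be the function that vanishes on these representatives and satisfies $I(x)_{ga}=I(x)_g+x_g$. Then
$$c(\gamma,x)=\big(I(\gamma x)+\gamma I(x),\ \gamma\big)$$
is a continuous cocycle with values in the locally compact group $A\rtimes\Gamma$.

Suppose that $c$ untwists by means of a map $u$. The set of pairs $(x,y)$ at which the $\Gamma$-components of $u(x)$ and $u(y)$ agree is invariant and has positive measure. So that component is constant, and we may assume that $u$ takes values in $A$. Then $w(x)=(I(x)+u(x))_e$ satisfies
$$w(a^{-n}x)+w(x)=x_e+x_a+\cdots+x_{a^{n-1}}+\text{const}\quad\text{for all }n\geq1.$$
This is impossible. Indeed, $w$ can be approximated in measure by a function of finitely many coordinates, and for large $n$ the right side is a fair bit independent of those coordinates and of their translates by $a^n$.

$2^\circ$. Apart from the routine passage to the limit in (3.6), the proof uses the finitary hypothesis in two places, both through (3.1). It makes the partitions $\mathcal P^F$ locally finite, and in 3.3 it provides a single sparse set of edges outside which no partition $\mathcal P^F$ with $F\subset T$ cuts. A general measurable cocycle need have neither property, and our argument does not apply to it.
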